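\documentclass[aps,prd,onecolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\MPl}{M_{\mathrm P}}
\newcommand{\Mmin}{M_{\min}}

\begin{document}

\title{Optimal temperature bounds for regular black holes with dynamical interiors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum Hawking temperature of a regular black hole is usually computed from a chosen static metric. This work determines the optimal bound for all spherically symmetric regular black holes that obey an energy condition. The geometry must become stationary near the event horizon, but the deeper interior may depend arbitrarily on time. Under the dominant energy condition, a black hole of radius $r_+$ whose trapped spheres contract no further than $r_-$ has $T_H\le(r_+-r_-)/(4\pi r_+^2)$. If the curvature $2m/r^3$ is at most $L^{-2}$, then $T_H\le1/(16\pi L)$ at every mass. This is four times lower than the limit implied by Visser's inequality. The least upper bound on $T_H$ is found at each horizon radius. It vanishes at $r_+=L$, peaks at $r_+=2L$ and approaches the Schwarzschild value with a relative deficit $\frac34(L/2r_+)^{2/3}$. Smooth solutions with regular centers come arbitrarily close to every point of this curve. The optimal curve is also obtained when the tangential pressure is at most $w$ times the density, for each $w>1/2$. The calibrated black holes of density-responsive gravity are an equality case of the general inequality near extremality. Their peak temperature exceeds by $13\%$ what the dominant energy condition allows at the same limiting curvature.
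\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Schwarzschild black hole becomes hotter as it radiates \cite{Hawking1975}, and its interior ends in a singularity \cite{Penrose1965}. A limiting density or curvature has long been proposed as a remedy for both divergences \cite{Markov1982,FMM1990}.

Regular black holes give this proposal a concrete form. Early examples were constructed by Bardeen \cite{Bardeen1968}, Dymnikova \cite{Dymnikova1992} and Hayward \cite{Hayward2006}, and related metrics solve theories with infinitely many curvature corrections \cite{Bueno2025}. Their temperature typically passes through a maximum and vanishes when two horizons merge \cite{Frolov2016}. Drobczyk \cite{Drobczyk2026} recently analyzed a Gaussian family motivated by density-responsive gravity (DRG). After calibration, its temperature peaks at $0.02547\,\MPl$ and behaves as $(M-\Mmin)^{1/2}$ near the extremal mass $\Mmin$. That paper stresses three limitations. The density profile is chosen, the prescribed pressure does not support the metric, and the static interior need not form or survive mass inflation \cite{PoissonIsrael1990}.

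Less is known without a chosen metric. Visser \cite{Visser1992} proved $T_H\le1/(4\pi r_+)$ for static spherical black holes of radius $r_+$ that obey the weak energy condition (see also Ref.~\cite{Heusler1995}). A curvature limit $L^{-2}$ forces $r_+\ge L$, so this gives $T_H\le1/(4\pi L)$. Hayward \cite{Hayward1998} found dynamical versions and sharpened them when a Maxwell field of known charge is present. Recent bounds on the specific heat use the dominant energy condition (DEC) at the horizon \cite{Lu2026}. None of these arguments uses regularity of the interior. Conversely, Zaslavskii \cite{Zaslavskii2010} and Maeda \cite{Maeda2022} studied which energy conditions a stationary regular interior can satisfy. The question addressed here is how hot a regular interior allows the horizon to be.

The mechanism is simple. Stopping the contraction of the trapped spheres requires energy, and a bound on the tangential pressure limits how fast the energy density can grow inward. Some energy must therefore be present at the horizon, where it lowers the temperature. Four results make this quantitative:
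\begin{enumerate}
\item an inequality between the temperature and the smallest radius of the trapped spheres, which under the DEC reads $T_H\le(r_+-r_-)/(4\pi r_+^2)$ (Theorem~\ref{thm:radius}),
\item a bound at each horizon radius in terms of the limiting curvature, with maximum $1/(16\pi L)$ under the DEC (Theorem~\ref{thm:curvature}),
\item smooth regular black holes showing that the latter bound is optimal at every radius (Theorem~\ref{thm:sharp}),
\item an explicit limit on how long the density on a trapped sphere can stay below the required value (Proposition~\ref{prop:duration}).
\end{enumerate}
The bounds assume no density profile, no relation $p_r=-\rho$ and no static interior. They are therefore free of the three limitations above.

Section~\ref{sec:framework} states the assumptions. Section~\ref{sec:balance} derives an energy balance for the trapped region, and Section~\ref{sec:thermo} converts it into temperature bounds. Section~\ref{sec:sharp} proves optimality. Section~\ref{sec:drg} applies the results to the DRG family, and Section~\ref{sec:conclusion} concludes. The appendices contain the supporting calculations and an extension to higher dimensions.

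\section{The spherically symmetric framework}
\label{sec:framework}

Units are $G=c=\hbar=k_B=1$. The metric is smooth and has the form $g_{ab}dx^adx^b+r^2d\Omega_2^2$. Latin indices and $\nabla$ refer to the two-dimensional metric $g_{ab}$. The Misner-Sharp mass $m$ \cite{MisnerSharp1964} is defined by
\begin{equation}
 f\equiv\nabla^ar\,\nabla_ar=1-\frac{2m}{r}.
\end{equation}
The stress tensor is defined as $T_{\mu\nu}=G_{\mu\nu}/8\pi$, so in a modified theory it is the effective one. With $p_t=T^\theta{}_\theta$ and $\widehat T_{ab}=T_{ab}-g_{ab}g^{cd}T_{cd}$, the Einstein and conservation equations give \cite{Hayward1996}
\begin{equation}
 \nabla_a\nabla_br=\frac m{r^2}g_{ab}-4\pi r\widehat T_{ab},\qquad
 \nabla_am=4\pi r^2\widehat T_{ab}\nabla^br,\qquad
 \nabla^a(r^2T_{ab})=2rp_t\nabla_br.
 \label{eq:field}
\end{equation}

A sphere is trapped if $r$ decreases along both future radial null directions. There $f<0$. Set $y=\sqrt{-f}$, so that $n^a=\nabla^ar/y$ is a future unit timelike vector. Let $e^a$ be a unit vector orthogonal to $n^a$, and write
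\begin{equation}
 \rho=T(n,n),\qquad p=T(e,e),\qquad j=T(n,e).
\end{equation}
Curves of constant $r$ in the trapped region are spacelike. If $d\ell$ is proper length along such a curve, then $d\vartheta=d\ell/y$ defines the flow parameter of the Kodama vector \cite{Kodama1980}. The change of $\vartheta$ along a segment is called its \emph{duration}. In the Schwarzschild interior it equals the elapsed advanced time.

\paragraph{(H1) Stationary limit near the horizon.}
For late $v$ and all $r$ above some radius smaller than $r_+$, the metric has the ingoing form
\begin{equation}
 ds^2=-e^{2\delta}f\,dv^2+2e^{\delta}dv\,dr+r^2d\Omega_2^2,
 \label{eq:ingoing}
\end{equation}
with $\delta\to0$ as $r\to\infty$. As $v\to\infty$, the functions $f$ and $\delta$ converge with their first derivatives to functions $f_\infty(r)$ and $\delta_\infty(r)$, uniformly near $r_+$. The limit satisfies $f_\infty(r_+)=0$ and $f_\infty'(r_+)>0$. Its Hawking temperature is
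\begin{equation}
 T_H=\frac{e^{\delta_\infty(r_+)}f_\infty'(r_+)}{4\pi}.
\end{equation}

\paragraph{(H2) Regularity.}
Take any compact trapped segment of constant $r$ in a fixed strip just inside $r_+$ at late $v$. The radial light rays that leave any two of its points toward each other are required to meet. The segment is then the base of a compact triangle with two null sides. The union of these triangles is denoted by $\mathcal D$, and
\begin{equation}
 r_-=\inf_{\mathcal D}r.
\end{equation}
This assumption excludes singularities in the domain of dependence of a compact segment. It does not require a center or a smooth Cauchy horizon. Given the null energy condition, it follows from future completeness of radial null geodesics (Appendix~\ref{app:complete}). It holds in every static black hole with an inner horizon, because the region between consecutive horizons is conformal to the full Minkowski plane. In that case $r_-$ is the radius of the first horizon below $r_+$.

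\paragraph{(H3) Energy condition.}
The null energy condition holds for radial null vectors. As shown in Section~\ref{subsec:flux}, this makes $\mathcal D$ trapped. In $\mathcal D$ it is further required that
\begin{equation}
 |j|\le\rho,\qquad p_t\le w(r)\,\rho,
\end{equation}
for a given continuous function $w\ge0$. The DEC implies (H3) with $w=1$. Larger values cover models that violate the DEC. For example, the Bardeen metric satisfies (H3) with $w=3/2$ and the Hayward metric with $w=2$.

\paragraph{(H4) Limiting curvature.}
The sectional curvature of the planes tangent to the spheres is $2m/r^3$. Where stated, it is assumed that
\begin{equation}
 \frac{2m}{r^3}\le\frac1{L^2}\quad\text{in }\mathcal D.
\end{equation}
For a static black hole with a regular center that obeys (H3), this follows if the energy density is at most $\rho_0=3/(8\pi L^2)$. Indeed, $m'/(4\pi r^2)$ equals the energy density where $f>0$ and equals $-p\le\rho$ where $f<0$.

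\section{Energy balance in the trapped region}
\label{sec:balance}

Under the DEC, matter cannot appear in the domain of dependence of a vacuum region \cite{HawkingEllis1973}. The argument below is a quantitative counterpart of that theorem. It uses a current adapted to the self-gravity of the matter.

\subsection{A current with nonnegative divergence}

For $0<c\le r$ define the weight
\begin{equation}
 W_c(r)=\int_c^r\exp\left(2\int_x^r\frac{w(z)}z\,dz\right)dx.
 \label{eq:W}
\end{equation}
It satisfies $W_c'=1+2wW_c/r$ and $W_c(c)=0$. The integrand is at least one and is nonincreasing in $x$. Hence
\begin{equation}
 W_c(r)\ge r-c,\qquad \frac{r-c}{W_c(r)}\ \text{is nondecreasing in }c.
 \label{eq:Wprop}
\end{equation}
For a constant $b\ge c$, consider the current
\begin{equation}
 J^a=(2m-b)\,Y^a+8\pi r^2W_c(r)\,T^{ab}Y_b,\qquad Y^a=\frac{n^a}{y}.
 \label{eq:J}
\end{equation}
Appendix~\ref{app:identity} derives from Equation~\eqref{eq:field} the exact identity
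\begin{equation}
 \nabla_aJ^a=16\pi rW_c\,(w\rho-p_t)
 +\frac{4\pi r(\rho+p)}{y^2}\Big[(r+W_c)\,y^2+W_c-(r-b)\Big].
 \label{eq:identity}
\end{equation}
The energy flux $j$ drops out, as do all terms quadratic in the stress tensor. The radial null energy condition gives $\rho+p\ge0$, and the square bracket is positive by Equation~\eqref{eq:Wprop}. Thus (H3) implies $\nabla_aJ^a\ge0$ at every point of $\mathcal D$ with $r\ge c$.

\subsection{Fluxes through the boundary of a triangle}
\label{subsec:flux}

The future flux through a curve of constant $r$ is
\begin{equation}
 -\int J^an_a\,d\ell=\int\big(2m-b-8\pi r^2\rho\,W_c\big)\,d\vartheta.
 \label{eq:baseflux}
\end{equation}

To estimate the null sides, give the apex of the triangle over $[\vartheta_1,\vartheta_2]$ the coordinates $U=-\vartheta_1$ and $V=\vartheta_2$. These are null coordinates, with $g_{ab}dx^adx^b=-\Omega^2dU\,dV$ and $f=-4r_Ur_V/\Omega^2$. On the base, $\partial_\vartheta=\partial_V-\partial_U$ has norm $y$ and annihilates $r$. Therefore $\Omega^2=y^2$ and $r_U=r_V=-y^2/2$ there.

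The null components of the first relation in Equation~\eqref{eq:field} are
\begin{equation}
 \partial_U\!\left(\frac{r_U}{\Omega^2}\right)=-\frac{4\pi rT_{UU}}{\Omega^2}\le0,\qquad
 \partial_V\!\left(\frac{r_V}{\Omega^2}\right)=-\frac{4\pi rT_{VV}}{\Omega^2}\le0.
\end{equation}
They show that $r_U$ and $r_V$ stay negative, so the whole triangle is trapped. They also show that $r_V/f=-\Omega^2/(4r_U)$ is nonincreasing in $U$, and that $r_U/f$ is nonincreasing in $V$. This monotonicity is a standard tool for black hole interiors \cite{Dafermos2005}. It gives
\begin{equation}
 0<\frac{r_V}f\le\frac12,\qquad 0<\frac{r_U}f\le\frac12.
\end{equation}

Let the base have radius $r_0$. On a side of constant $U$, the condition $|j|\le\rho$ gives $T(Y,\partial_V)\ge0$. Since $2m-b=ry^2+r-b$, the future flux through the part of this side with $r\ge c$ satisfies
\begin{equation}
 -\int J_V\,dV\le\int(2m-b)\,\frac{r_V}f\,dV
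 \le\frac{r_0^2}2+\frac12\int\max(r-b,0)\,dV.
 \label{eq:sideflux}
\end{equation}
The other side obeys the same estimate.

\subsection{Maximal duration of a low density}

\begin{proposition}
\label{prop:duration}
Let $\Sigma$ be a trapped segment of radius $r_0$ and duration $\Theta$ whose triangle exists and obeys (H3). Let $0<c<r_0$ and $b\ge c$. Suppose that $2m\le b$ at all points of the triangle with $r=c$, if there are any. If
\begin{equation}
 f\le-\eta<0\quad\text{and}\quad 8\pi r_0^2\rho\le\frac{r_0-b}{W_c(r_0)}\qquad\text{on }\Sigma,
 \label{eq:low}
\end{equation}
then
\begin{equation}
 \Theta\le\frac{r_0}\eta\,e^{1+1/\eta}.
 \label{eq:duration}
\end{equation}
\end{proposition}

\begin{proof}
For $0\le s\le\Theta$, consider the greatest apex radius among all subsegments of duration $s$. Let $R(s)$ be the larger of this radius and $c$. The function $R$ is continuous and nonincreasing, with $c\le R\le r_0$. Fix $s>0$ and choose a subsegment of duration $s$ with the greatest apex radius.

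If $R(s)=c$, integrate Equation~\eqref{eq:identity} over the part of its triangle with $r\ge c$. The flux leaving through $r=c$ is nonpositive, because $W_c=0$ and $2m\le b$ there.

If $R(s)>c$, the whole triangle lies in $r\ge R(s)$. Replace both $c$ and $b$ in the current by $R(s)$ and integrate over the whole triangle. Equation~\eqref{eq:low} remains valid after this replacement, by $b\ge c$ and Equation~\eqref{eq:Wprop}.

In both cases the integrand of Equation~\eqref{eq:baseflux} on the base is at least $2m-r_0\ge\eta r_0$, and the constant $b$ in use is at least $R(s)$. A point on a null side at coordinate distance $s'$ from the base is the apex over a subsegment of duration $s'$. Hence $\max(r-b,0)\le R(s')-R(s)$ at that point. The divergence theorem and Equation~\eqref{eq:sideflux} now give
\begin{equation}
 \eta r_0s\le r_0^2+\int_0^s\big[R(s')-R(s)\big]\,ds'.
 \label{eq:Rineq}
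\end{equation}
The integral equals $-s^2\bar R'(s)$, where $\bar R(s)=s^{-1}\int_0^sR(s')\,ds'$. Thus $-\bar R'\ge\eta r_0/s-r_0^2/s^2$. If $\Theta>r_0/\eta$, integration from $r_0/\eta$ to $\Theta$ yields
\begin{equation}
 r_0\ge\bar R(r_0/\eta)-\bar R(\Theta)\ge\eta r_0\left[\ln\frac{\eta\Theta}{r_0}-1\right],
\end{equation}
which is Equation~\eqref{eq:duration}. For $\Theta\le r_0/\eta$ there is nothing to prove.
\end{proof}

The proposition does not use (H1). It also applies to black holes that never become stationary.

\section{Bounds on black hole thermodynamics}
\label{sec:thermo}

\subsection{The relation between temperature and inner radius}

In the coordinates of Equation~\eqref{eq:ingoing}, Einstein's equations read $m_r=-4\pi r^2T^v{}_v$, $m_v=4\pi r^2T^r{}_v$ and $\delta_r=4\pi rT_{rr}$. The last one and (H3) give $\delta\le0$. Therefore
\begin{equation}
 4\pi r_+T_H\le1-\tau_+,\qquad \tau_+\equiv1-r_+f_\infty'(r_+).
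 \label{eq:visser}
\end{equation}
Here $\tau_+/(8\pi r_+^2)$ is the limiting energy density on the horizon. Visser's inequality follows from Equation~\eqref{eq:visser} and $\tau_+\ge0$. Regularity supplies a positive lower bound on $\tau_+$.

In the trapped region $\rho=-T^{rr}/f$, and the same equations give
\begin{equation}
 8\pi r^2\rho=2m_r-2rf\delta_r-\frac{2e^{-\delta}m_v}f.
\end{equation}
By (H1), the right side converges as $v\to\infty$ at fixed $r=r_0$ slightly below $r_+$. Its limit tends to $\tau_+$ as $r_0\to r_+$.

Now let $0<c<r_+$ and $b\ge c$, with $2m\le b$ at all points of $\mathcal D$ where $r=c$. Then
\begin{equation}
 \tau_+\ge\frac{r_+-b}{W_c(r_+)}.
 \label{eq:master}
\end{equation}
To see this, suppose that the inequality fails. For some $r_0$ slightly below $r_+$, Equation~\eqref{eq:low} then holds at all late $v$, with $\eta=|f_\infty(r_0)|/2$. Along this curve $d\vartheta=e^\delta dv$ and $\delta$ converges. It therefore contains segments of arbitrarily long duration, contradicting Proposition~\ref{prop:duration}.

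\begin{theorem}
\label{thm:radius}
If (H1)--(H3) hold and $r_->0$, then
\begin{equation}
 T_H\le\frac1{4\pi r_+}\left[1-\frac{r_+-r_-}{W_{r_-}(r_+)}\right].
 \label{eq:thm1}
\end{equation}
In particular, under the DEC,
\begin{equation}
 T_H\le\frac{r_+-r_-}{4\pi r_+^2}.
 \label{eq:RN}
\end{equation}
Equality holds in Equation~\eqref{eq:thm1} for every static metric with $\delta=0$ that has $\rho>0$ and $p_t=w(r)\rho$ between its two outermost horizons.
\end{theorem}

\begin{proof}
For $c<r_-$ no point of $\mathcal D$ has $r=c$, so Equation~\eqref{eq:master} applies with $b=c$. Let $c\to r_-$ and use Equation~\eqref{eq:visser}. For $w=1$ the weight is $W_c(r)=r(r-c)/c$, which gives Equation~\eqref{eq:RN}.

For a static metric with $\delta=0$, one has $m'=4\pi r^2\rho$, and conservation reads $(r^2\rho)'=-2wr\rho$. Hence $r_+-r_-=8\pi\int_{r_-}^{r_+}r^2\rho\,dr=\tau_+W_{r_-}(r_+)$. Equation~\eqref{eq:visser} is also an equality in this case.
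\end{proof}

The right side of Equation~\eqref{eq:RN} is the Reissner-Nordstr\"om temperature. That solution is thus the hottest one allowed by the DEC at given $r_+$ and $r_-$. In contrast to Ref.~\cite{Hayward1998}, no Maxwell field or conserved charge has been assumed.

\subsection{The maximum temperature}
\label{subsec:max}

\begin{theorem}
\label{thm:curvature}
If (H1)--(H4) hold, then $r_+>L$ and
\begin{equation}
 T_H\le\mathcal T_w(r_+)\equiv\frac1{4\pi r_+}\left[1-\max_{L\le c<r_+}\frac{r_+-c^3/L^2}{W_c(r_+)}\right].
 \label{eq:thm2}
\end{equation}
In particular, under the DEC,
\begin{equation}
 T_H\le\frac1{16\pi L}=\sqrt{\frac{\rho_0}{96\pi}}\,,\qquad \rho_0=\frac3{8\pi L^2}.
 \label{eq:Tmax}
\end{equation}
\end{theorem}

\begin{proof}
In $\mathcal D$ one has $r<2m\le r^3/L^2$, so $r>L$ there and $r_+>L$. For $L\le c<r_+$, the choice $b=c^3/L^2\ge c$ is admissible in Equation~\eqref{eq:master}. This proves Equation~\eqref{eq:thm2}. For $w=1$, taking $c=L$ gives $T_H\le(r_+-L)/(4\pi r_+^2)$. The right side is largest at $r_+=2L$, where it equals $1/(16\pi L)$.
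\end{proof}

Equation~\eqref{eq:Tmax} can also be read as a statement about the interior. Under the DEC, a regular black hole of temperature $T_H$ must have $\sup_{\mathcal D}2m/r^3\ge(16\pi T_H)^2$.

\paragraph{Location of the maximum over $c$.}
For constant $w>0$ and $0<c<r_+$, define
\begin{equation}
 q(c)=\frac{r_+-c^3/L^2}{\int_c^{r_+}x^{-2w}dx},\qquad
 \chi(c)=\frac{L^2q(c)}{c^{2w+2}}.
 \label{eq:q}
\end{equation}
The quantity maximized in Equation~\eqref{eq:thm2} is $q(c)\,r_+^{-2w}$. Differentiation shows that $q'$ has the sign of $\chi-3$. Wherever $\chi=3$ one has $q'=0$, and hence $\chi'<0$. Also, $q\to-\infty$ as $c\to r_+$. This leaves two cases:
\begin{itemize}
\item If $\chi(L)<3$, the maximum is at $c=L$.
\item If $\chi(L)\ge3$, the maximum is at the unique $c\ge L$ with $\chi(c)=3$.
\end{itemize}

\paragraph{Closed form under the DEC.}
For $w=1$ one has $\chi(L)=r_+/L$. With $x=c/r_+$, the equation $\chi(c)=3$ becomes $x^3(4-3x)=L^2/r_+^2$. The bound is therefore
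\begin{equation}
 4\pi r_+\mathcal T_1(r_+)=
 \begin{cases}
 1-\dfrac L{r_+}, & L<r_+\le3L,\\[2ex]
 1-\dfrac{3x}{4-3x}, & r_+=\dfrac L{\sqrt{x^3(4-3x)}},\quad 0<x\le\dfrac13.
 \end{cases}
 \label{eq:envelope}
\end{equation}
It starts from zero at area entropy $\pi L^2$, peaks at area entropy $4\pi L^2$ and tends to zero for large black holes. The turnover familiar from individual models thus appears in the bound that all of these black holes obey.

\subsection{Behavior near extremality}

Set $d=r_+-r_-$. For small $d$, Equation~\eqref{eq:W} gives $W_{r_-}(r_+)=d+w(r_+)d^2/r_++o(d^2)$. Theorem~\ref{thm:radius} becomes
\begin{equation}
 T_H\le\frac{w(r_+)\,d}{4\pi r_+^2}+o(d).
 \label{eq:near}
\end{equation}
For static metrics, a relation of this form follows by expanding about a double root of $f$. Equation~\eqref{eq:near} shows that a thin trapped region forces a low temperature for dynamical interiors as well.

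\subsection{Approach to the Schwarzschild temperature}

For $w=1$ and $r_+\ge4L$, the choice $c^3=L^2r_+/4$ in Equation~\eqref{eq:thm2} gives
\begin{equation}
 1-4\pi r_+T_H>\frac34\left(\frac L{2r_+}\right)^{2/3}.
 \label{eq:deficit}
\end{equation}
For any constant $w>1/2$ and large $r_+$, the second case of Section~\ref{subsec:max} applies. The maximizer satisfies $c^3<L^2r_+$, so $c/r_+\to0$. The equation $\chi(c)=3$ then gives $c^3\sim L^2r_+(2w-1)/(2w+2)$, and
\begin{equation}
 1-4\pi r_+\mathcal T_w(r_+)\sim3\left(\frac{2w-1}{2w+2}\right)^{(2w+2)/3}\left(\frac L{r_+}\right)^{(4w-2)/3}.
 \label{eq:large}
\end{equation}
For $w=1$ this matches the coefficient in Equation~\eqref{eq:deficit}. At fixed $L$ and finite $w$, the temperature cannot approach that of a Schwarzschild black hole of equal area faster than this power law.

\section{Regular black holes that approach the bound}
\label{sec:sharp}

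\begin{theorem}
\label{thm:sharp}
Let $w>1/2$ be constant and let $r_+>L$. There is a sequence of smooth, static, asymptotically flat black holes with regular centers that satisfy (H1)--(H4), whose horizon radii tend to $r_+$ and whose temperatures tend to $\mathcal T_w(r_+)$. Their energy density is everywhere at most $\rho_0=3/(8\pi L^2)$. For $w=1$ they obey the DEC everywhere.
\end{theorem}

The proof joins an outer solution to one of two cores at a radius $c$. The pieces are known solutions. What has to be shown is that they can be matched at the parameters singled out by Theorem~\ref{thm:curvature}.

\paragraph{Outer solution.}
For $r\ge c$ take the Kiselev metric \cite{Kiselev2003}
\begin{equation}
 \delta=0,\qquad 2m(r)=\frac{c^3}{L^2}+q(c)\int_c^rx^{-2w}dx.
 \label{eq:outer}
\end{equation}
Its source has $\rho=-p_r=q/(8\pi r^{2w+2})$ and $p_t=w\rho$. The mass is finite because $w>1/2$. The density is largest at $r=c$, where it equals $\chi(c)\rho_0/3$.

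At the maximizer of Section~\ref{subsec:max} one has $0<q\,r_+^{-2w}<1$, and the same holds for nearby $c$. The function $2m-r$ is then strictly concave and vanishes at $r_+$ with negative slope. Hence $r_+$ is the outermost horizon, and
\begin{equation}
 4\pi r_+T_H=1-q(c)\,r_+^{-2w}.
 \label{eq:Touter}
\end{equation}

\paragraph{Core for $\chi(L)\ge3$.}
Choose the maximizer $c$, at which $\chi(c)=3$. For $r\le c$ take de~Sitter space, with $f=1-r^2/L^2$ and $\delta=0$. Both $m$ and $m'$ are continuous at $c$, and Equation~\eqref{eq:Touter} gives $T_H=\mathcal T_w(r_+)$. For $w=1$ this is the junction of de~Sitter and Reissner-Nordstr\"om geometries studied by Lemos and Zanchin \cite{Lemos2011}.

\paragraph{Core for $\chi(L)<3$.}
Since $x^{-2w}<L^{-2w}$ for $x>L$, Equation~\eqref{eq:q} gives $\chi(L)>1$. Choose $c$ slightly below $L$, so that $1<\chi(c)<3$. For $r\le c$ take the interior Schwarzschild solution with negative isotropic pressure $P$,
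\begin{equation}
 f=1-\frac{r^2}{L^2},\qquad
 e^{\delta}\propto1+\frac\alpha{\sqrt f},\qquad
 \rho=\rho_0,\qquad
 P=-\frac{\rho_0}3\,\frac{3\sqrt f+\alpha}{\sqrt f+\alpha}.
 \label{eq:core}
\end{equation}
Normalize it by $\delta(c)=0$ and set
\begin{equation}
 \alpha=\sqrt{f(c)}\;\frac{3-\chi(c)}{\chi(c)-1}>0.
\end{equation}
Then $P(c)=-\chi(c)\rho_0/3$. The mass, lapse and radial pressure are continuous at $c$, so there is no surface layer. The core satisfies $-\rho_0<P<-\rho_0/3$ and obeys the DEC. As $c\to L$, Equation~\eqref{eq:Touter} tends to $\mathcal T_w(r_+)$.

Appendix~\ref{app:smooth} smooths both junctions while preserving the energy conditions and the density bound. Assumptions (H2) and (H4) then hold as explained in Section~\ref{sec:framework}. This completes the proof of Theorem~\ref{thm:sharp}.

The hottest black holes allowed by the DEC use the second core. Their outer geometry tends to Reissner-Nordstr\"om with $M=3L/2$ and $Q^2=2L^2$, and the pressure at the edge of the core tends to $-2\rho_0/3$. They lie outside the class $p_r=-\rho$ used in most models.

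\section{Implications for the density-responsive family}
\label{sec:drg}

The calibrated family of Ref.~\cite{Drobczyk2026} has $\delta=0$ and $\rho=\rho_0e^{-r^2/r_c^2}$, with $r_c\propto M^{1/3}$. In Planck units, that paper reports $\rho_0=0.1531$, extremal mass $\Mmin=1.006$ and extremal radius $r_\star=1.597$.

\paragraph{The branch near extremality.}
The tangential pressure ratio of this family is $w(r)=r^2/r_c^2-1$. A degenerate horizon has $8\pi r_\star^2\rho=1$, so
\begin{equation}
 w(r_\star)=\ln(8\pi\rho_0r_\star^2)-1\simeq1.28.
\end{equation}
For masses near $\Mmin$, the ratio is therefore positive between the horizons, and the family is an equality case of Theorem~\ref{thm:radius}. Its temperature is the largest possible for the given $r_+$, $r_-$ and $w(r)$. No other radial pressure or time dependence compatible with (H1)--(H3) can raise it.

The minimum of $f$ in this family is $1-(M/\Mmin)^{2/3}$ \cite{Drobczyk2026}, and $f''=2w/r^2$ at the double root. To leading order, $d^2=8r_\star^2(M-\Mmin)/[3w(r_\star)\Mmin]$. Equality in Equation~\eqref{eq:near} gives
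\begin{equation}
 T_H\simeq\frac1{2\pi r_\star}\sqrt{\frac{2w(r_\star)}{3\Mmin}}\,\sqrt{M-\Mmin}\simeq0.0919\sqrt{M-\Mmin},
\end{equation}
in agreement with the coefficient reported there.

\paragraph{The peak temperature.}
The calibrated density corresponds to $L\simeq0.883$, for which $1/(16\pi L)\simeq0.02253$. The reported peak $0.02547$ is $13\%$ higher. The Gaussian source itself violates the DEC for $r^2>2r_c^2$. Theorem~\ref{thm:curvature} shows that replacing the source cannot remove the violation. Every black hole satisfying (H1) and (H2) with this temperature and no greater curvature violates the DEC, whatever its density profile, pressures and formation history.

\paragraph{Large masses.}
The corrections to the Schwarzschild temperature in the Gaussian family are exponentially small. By Equation~\eqref{eq:large}, no family satisfying (H1)--(H4) with fixed $L$ and a fixed finite $w$ can share this property.

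\section{Conclusion}
\label{sec:conclusion}

A regular interior limits the temperature of a spherical black hole. Under the DEC and a curvature limit $L^{-2}$, the least upper bound is $1/(16\pi L)$, and Equation~\eqref{eq:envelope} gives the least upper bound at each horizon radius. Equation~\eqref{eq:thm2} does the same for every constant pressure ratio $w>1/2$. Static solutions approach these curves, so time dependence in the interior cannot make a black hole hotter.

The results have three limits of scope. They assume spherical symmetry. They are optimal at fixed horizon area, and the optimal curve at fixed asymptotic mass is not determined here. Finally, they concern the background on which $T_H$ is defined. The Hawking flux itself violates the null energy condition, and including its backreaction would require an estimate of the resulting terms in the energy balance. The examples of Section~\ref{sec:sharp} establish optimality, but no claim is made about their formation or stability.

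\section*{Data availability}

No data were generated. The decimal values in Section~\ref{sec:drg} are quoted from Ref.~\cite{Drobczyk2026} or follow from inserting the quoted values into closed formulas.

\appendix

\section{Analytical methods}

\subsection{The divergence identity}
\label{app:identity}

Write $H_{ab}=\nabla_a\nabla_br$. Since $Y_b=-\nabla_br/f$ and $\nabla_af=2yH_{ac}n^c$,
\begin{equation}
 y^2\nabla_aY_b=H_{ab}+2H_{ac}n^cn_b.
\end{equation}
The two mixed components in the frame $(n,e)$ are $H(n,e)$ and $-H(n,e)$. They cancel on contraction with any symmetric tensor. Using $\widehat T(n,n)=p$ and $\widehat T(e,e)=\rho$, the diagonal components are
\begin{equation}
 y^2n^an^b\nabla_aY_b=-H(n,n)=\frac m{r^2}+4\pi rp,\qquad
 y^2e^ae^b\nabla_aY_b=H(e,e)=\frac m{r^2}-4\pi r\rho.
\end{equation}
It follows that
\begin{equation}
 \nabla_aY^a=-\frac{4\pi r(\rho+p)}{y^2},\qquad
 T^{ab}\nabla_aY_b=\frac{m(\rho+p)}{r^2y^2}.
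\end{equation}
The definition of $Y$ and Equation~\eqref{eq:field} also give
\begin{equation}
 Y^a\nabla_am=4\pi r^2p,\qquad
 T^{ab}Y_b\nabla_ar=\rho,\qquad
 Y_b\nabla_a(r^2T^{ab})=-2rp_t.
\end{equation}
The divergence of Equation~\eqref{eq:J} is therefore
\begin{equation}
 \nabla_aJ^a=8\pi r^2\big(p+W_c'\rho\big)-16\pi rW_c\,p_t
 +\frac{4\pi(\rho+p)}{y^2}\big[2mW_c-r(2m-b)\big].
\end{equation}
Substituting $W_c'=1+2wW_c/r$ and $2m=r(1+y^2)$ yields Equation~\eqref{eq:identity}.

\subsection{Null completeness implies regularity}
\label{app:complete}

Assume that radial null geodesics are future complete and that the radial null energy condition holds. Call an interval on a trapped curve of constant $r$ \emph{good} if its triangle exists. Short intervals and subintervals of good intervals are good. Because a triangle is compact, a good interval stays good under small changes of its end points.

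If some compact interval is not good, it therefore contains a shortest such interval $[\vartheta_1,\vartheta_2]$. The triangle over this interval exists apart from its apex, and it is trapped by Section~\ref{subsec:flux}. Along the side from $\vartheta_1$, the radius is a positive, strictly decreasing and concave function of the affine parameter. The part with $V<\vartheta_2$ thus has finite affine length. By completeness it has an end point $X$. This point is not a center, since $f\le0$ at $X$ whereas $f\to1$ at a smooth center.

Choose a null coordinate box around $X$. For $\vartheta$ slightly above $\vartheta_1$, the ray $U=-\vartheta$ crosses this box. As $\vartheta'$ increases to $\vartheta_2$, its intersections with the rays $V=\vartheta'$ converge to a point on the transverse light ray through $X$. They also converge to the apex over the good interval $[\vartheta,\vartheta_2]$. The transverse ray through $X$ is therefore the ray from $\vartheta_2$. Hence $X$ is the missing apex, a contradiction.

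\subsection{Smoothing the junctions}
\label{app:smooth}

For a static metric, set $\tau=-8\pi r^2T^r{}_r$ and $\epsilon=2r\delta'$. The Einstein and conservation equations become
\begin{equation}
 rf'=1-f-\tau-\epsilon f,\qquad
 r\tau'=\frac\epsilon2(1-f-\tau)-16\pi r^2p_t.
 \label{eq:ode}
\end{equation}
Where $f>0$ or $\epsilon=0$, the energy density is given by $8\pi r^2\rho=\tau+\epsilon f$. Prescribe $\epsilon(r)$ and the ratio $\omega(r)=p_t/\rho$. Equation~\eqref{eq:ode} is then a linear system for $(f,\tau)$, with no singularity at a horizon.

In Section~\ref{sec:sharp}, the pair $(\epsilon,\omega)$ jumps at $r=c$ from its core values to $(0,w)$. Replace the jump by a smooth convex interpolation on $[c,c+h]$ between the continued core functions and $(0,w)$. For the first core $\epsilon$ vanishes identically. For the second core, $f>0$ in this layer when $h$ is small. The coefficients are bounded independently of $h$, so $f$ and $\tau$ change by $O(h)$ across the layer. In particular $\tau$ stays positive.

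In the layer, $\epsilon\ge0$ and $\tau>0$ give $-\rho\le p_r<0$, and $-1\le\omega\le w$. Thus (H3) holds, as does the DEC if $w=1$. The density is at most $\rho_0+O(h)$. Beyond the layer the metric has the form of Equation~\eqref{eq:outer}, with parameters changed by $O(h)$. The outer zero of $f$ is simple, so $r_+$ and $T_H$ also change by $O(h)$. Rescaling all lengths by a factor $1+O(h)$ restores the bound $\rho\le\rho_0$. Letting $h\to0$, and then $c\to L$ for the second core, gives the sequence in Theorem~\ref{thm:sharp}.

\section{Higher dimensions}

The upper bounds extend to dimension $D\ge4$. Set $k=D-3$, $\gamma=16\pi/(k+1)$ and $\mu=r^k(1-f)$. Equation~\eqref{eq:field} is replaced by
\begin{equation}
 \nabla_a\nabla_br=\frac{k\mu}{2r^{k+1}}g_{ab}-\frac{\gamma r}2\widehat T_{ab},\qquad
 \nabla_a\mu=\gamma r^{k+1}\widehat T_{ab}\nabla^br,\qquad
 \nabla^a(r^{k+1}T_{ab})=(k+1)r^kp_t\nabla_br.
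\end{equation}
Replace $2w$ by $(k+1)w$ in Equation~\eqref{eq:W}, and take $J^a=(\mu-b)Y^a+\gamma r^{k+1}W_cT^{ab}Y_b$ with $b\ge c^k$. The calculation of Appendix~\ref{app:identity} gives
\begin{equation}
 \nabla_aJ^a=(k+1)\gamma r^kW_c(w\rho-p_t)
 +\frac{\gamma r(\rho+p)}{2y^2}\Big[(r^k+kr^{k-1}W_c)y^2+kr^{k-1}W_c-(r^k-b)\Big].
\end{equation}
This is nonnegative because $kr^{k-1}(r-c)\ge r^k-c^k$.

The ratio $(r^k-c^k)/W_c(r)$ is nondecreasing in $c$, since it is a ratio of integrals over $[c,r]$ whose integrands have a nondecreasing ratio. The proof of Proposition~\ref{prop:duration} then applies, with Equation~\eqref{eq:Rineq} replaced by
\begin{equation}
 \eta r_0^ks\le r_0^{k+1}+\int_0^s\big[R(s')^k-R(s)^k\big]\,ds'.
\end{equation}
It follows that the limiting horizon density $\rho_+$ satisfies $\gamma r_+^{k+1}\rho_+\ge(r_+^k-b)/W_c(r_+)$ whenever $\mu\le b$ on $r=c$ in $\mathcal D$. Since $f_\infty'(r_+)=k/r_+-\gamma r_+\rho_+$, the DEC gives
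\begin{equation}
 T_H\le\frac{D-3}{4\pi r_+}\left[1-\left(\frac{r_-}{r_+}\right)^{D-3}\right],
\end{equation}
with equality for the $D$-dimensional Reissner-Nordstr\"om solution.

\begin{thebibliography}{99}

\bibitem{Hawking1975} S.~W. Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{Penrose1965} R.~Penrose, Phys. Rev. Lett. \textbf{14}, 57 (1965).
\bibitem{Markov1982} M.~A. Markov, JETP Lett. \textbf{36}, 265 (1982).
\bibitem{FMM1990} V.~P. Frolov, M.~A. Markov and V.~F. Mukhanov, Phys. Rev. D \textbf{41}, 383 (1990).
\bibitem{Bardeen1968} J.~M. Bardeen, in \emph{Proceedings of the International Conference GR5} (Tbilisi, 1968), p.~174.
\bibitem{Dymnikova1992} I.~Dymnikova, Gen. Relativ. Gravit. \textbf{24}, 235 (1992).
\bibitem{Hayward2006} S.~A. Hayward, Phys. Rev. Lett. \textbf{96}, 031103 (2006).
\bibitem{Bueno2025} P.~Bueno, P.~A. Cano and R.~A. Hennigar, Phys. Lett. B \textbf{861}, 139260 (2025).
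\bibitem{Frolov2016} V.~P. Frolov, Phys. Rev. D \textbf{94}, 104056 (2016).
\bibitem{Drobczyk2026} M.~Drobczyk, \emph{Thermodynamics and interior structure of density-responsive regular black holes}, arXiv:2611.18705.
\bibitem{PoissonIsrael1990} E.~Poisson and W.~Israel, Phys. Rev. D \textbf{41}, 1796 (1990).
\bibitem{Visser1992} M.~Visser, Phys. Rev. D \textbf{46}, 2445 (1992), arXiv:hep-th/9203057.
\bibitem{Heusler1995} M.~Heusler, Class. Quantum Grav. \textbf{12}, 779 (1995), arXiv:gr-qc/9411054.
\bibitem{Hayward1998} S.~A. Hayward, Phys. Rev. Lett. \textbf{81}, 4557 (1998), arXiv:gr-qc/9807003.
\bibitem{Lu2026} K.-P. Lu, H.~L\"u and R.-Q. Yang, \emph{From specific heat bounds to Penrose-like inequalities: a unified thermodynamic perspective}, arXiv:2610.35264.
\bibitem{Zaslavskii2010} O.~B. Zaslavskii, Phys. Lett. B \textbf{688}, 278 (2010), arXiv:1004.2362.
\bibitem{Maeda2022} H.~Maeda, J. High Energy Phys. \textbf{11} (2022) 108, arXiv:2107.04791.
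\bibitem{MisnerSharp1964} C.~W. Misner and D.~H. Sharp, Phys. Rev. \textbf{136}, B571 (1964).
\bibitem{Hayward1996} S.~A. Hayward, Phys. Rev. D \textbf{53}, 1938 (1996).
\bibitem{Kodama1980} H.~Kodama, Prog. Theor. Phys. \textbf{63}, 1217 (1980).
\bibitem{HawkingEllis1973} S.~W. Hawking and G.~F.~R. Ellis, \emph{The Large Scale Structure of Space-Time} (Cambridge University Press, 1973), Sec.~4.3.
\bibitem{Dafermos2005} M.~Dafermos, Commun. Pure Appl. Math. \textbf{58}, 445 (2005).
\bibitem{Kiselev2003} V.~V. Kiselev, Class. Quantum Grav. \textbf{20}, 1187 (2003).
\bibitem{Lemos2011} J.~P.~S. Lemos and V.~T. Zanchin, Phys. Rev. D \textbf{83}, 124005 (2011), arXiv:1104.4790.

\end{thebibliography}

\end{document}
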